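\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\ep\varepsilon
\newcommand\Th\Theta
\newcommand\nm[1]{\Vert #1\Vert_{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[High degree perturbations via Bernstein polynomials]
{The Lasserre--Netzer SOS approximation theorem via perturbed Bernstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Positive polynomials; sums of squares; Bernstein polynomials; degree bounds.}
\subjclass{14P10, 41A36, 90C22}

\begin{abstract}
Lasserre and Netzer proved that if a real polynomial $f$ is nonnegative on $[-1,1]^n$ and $\ep>0$, then $f+\ep(1+X_1^{2r}+\cdots+X_n^{2r})$ is a sum of squares for all large $r$. We give a short, self-contained proof that writes the sum of squares down. It uses no duality, moment theory, Positivstellensatz or compactness argument.

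We then deduce the two versions of their theorem for basic closed semi-algebraic sets.

Finally, the proof comes with a degree bound: every $r\geq 8n^2d^4\lceil\nm f/\ep\rceil^3$ works, where $d\geq1$ is the degree of $f$ and $\nm f$ is the $l_1$-norm of its coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Writing a polynomial as a \textit{sum of squares} (s.o.s.) proves that it is nonnegative, and semidefinite programming can search for such a proof. Not every nonnegative polynomial is s.o.s., so one asks how much it must be changed to become one.

Berg, Christensen and Ressel \cite{bcr} showed that a change of arbitrarily small $l_1$-norm suffices, even if the polynomial $f$ is nonnegative only on $[-1,1]^n$. Lasserre and Netzer \cite[Corollary 3.3]{ln} showed that the change can be a multiple of
\[
\Th_r:=1+\sum_{i=1}^n X_i^{2r}.
\]
Precisely, for each $\ep>0$ the polynomial $f+\ep\Th_r$ is s.o.s.\ for all sufficiently large $r$.

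\textit{Contribution.} This note does three things.

(i) We prove the theorem of Lasserre and Netzer by a direct computation. The Bernstein polynomial of $f$ on $[-1,1]^n$ is a nonnegative combination of products of the factors $1\pm X_i$. Replace each factor by the s.o.s.
\[
1\pm X_i+\frac{X_i^{2m}}{2m}.
\]
The result $q$ is then s.o.s., and a counting argument shows that $q$ is close to $f$ in the $l_1$-norm. By the arithmetic-geometric mean inequality, $\ep\Th_r$ absorbs the error $f-q$. So
\begin{equation}\label{split}
f+\ep\Th_r=q+\bigl(f-q+\ep\Th_r\bigr)
\end{equation}
is the sum of two s.o.s.\ polynomials. The whole proof consists of Theorem \ref{th1}, Corollary \ref{app} and two short lemmas, and it quotes no result from the literature.

(ii) We derive the two results of \cite{ln} on semi-algebraic sets. Neither Nussbaum's theorem on moment sequences nor the existence of an interior point is needed.

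(iii) We obtain an explicit threshold for $r$, polynomial in $n$, $\deg f$ and $\nm f/\ep$. This contains the uniformity theorem of \cite{ln}, which there takes a separate argument with Tarski's principle and an ultrapower, and gives no value of $r$.

\textit{Link with related results.} The proof in \cite{ln} combines strong duality for semidefinite programs, three lemmas bounding truncated moment sequences, Tychonoff's theorem, and the integral representation of bounded positive definite functions on $\N^n$.

The shortest other route we know goes through the density theorem of \cite{bcr}. Lasserre \cite{best} showed that a best $l_1$-approximation of $f$ by s.o.s.\ polynomials of degree at most $2r$ has the form $f+\lambda_0+\sum_i\lambda_iX_i^{2r}$ with all $\lambda_i\geq0$, so density implies the theorem. Ghasemi, Marshall and Wagner \cite{gmw} prove density as follows. They represent $f+\ep$ in an archimedean module by Jacobi's theorem, and then approximate the generators of the module by squares, using the binomial series. The difficulty now lies in Jacobi's theorem. We share with \cite{gmw} the idea of replacing generators by nearby s.o.s.\ polynomials, but one finite formula takes the place of both the representation theorem and the power series.

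The ingredients of that formula are known. Bernstein's operator \cite{bern} was used for positivity certificates on the cube by de Klerk and Laurent \cite{dkl}. The perturbed factors are a variant of Reznick's example $1-X^2+\ep X^{2r}$ in \cite[Example 3.4]{ln}. The counting argument is the usual comparison of sampling with and without replacement, as in \cite{df}. The two lemmas are consequences of Hurwitz's s.o.s.\ form of the arithmetic-geometric mean inequality \cite{hur,rez}, which is used to absorb monomials into pure powers in \cite{fk,gm}; we prove them for completeness. What we believe to be new is the approximant $q$, its error estimate, and the resulting proof and degree bound.

Quantitative results exist for two neighbouring problems. Klep, Magron and Sch\"otz \cite{kms} use the Mehler kernel to treat polynomials nonnegative on all of $\R^n$, with different perturbations. Gribling, de Klerk and Vera \cite{gkv} use squared kernels to approximate on the cube with error $O(\log^3r/r^2)$ in the $l_1$-norm of the \textit{Chebyshev} coefficients. That norm controls the monomial one only up to a factor exponential in the degree, and they remark that no rate was known for the monomial norm. Theorem \ref{bound} gives one.

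Notation is fixed in \S\ref{notation}. We treat the cube in \S\ref{main1}, semi-algebraic sets in \S\ref{main2}, and degree bounds in \S\ref{main3}. The two lemmas are proved in \S\ref{appendix}, which depends only on \S\ref{notation}.

\section{Notation and definitions}\label{notation}

We write $\R[X]=\R[X_1,\ldots,X_n]$, and $\A_d$ for the polynomials of degree at most $d$. For $f=\sum_\alpha f_\alpha X^\alpha$ put $\nm f:=\sum_\alpha|f_\alpha|$. Monomials have coefficient $1$, so multiplication by a monomial preserves this norm.

We write $p\preceq p'$ when $p'-p$ is s.o.s. This relation is transitive. Such inequalities may be added, and may be multiplied by any s.o.s.\ polynomial. Expanding $(u\mp v)^2$ gives
\begin{equation}\label{cs}
\pm uv\preceq\tfrac12(u^2+v^2),\qquad u,v\in\R[X].
\end{equation}

The remaining notions occur only in \S\ref{main2}. For $S=\{g_1,\ldots,g_p\}\subset\R[X]$, let $K_S$ be the set of points of $\R^n$ where all $g_j$ are nonnegative. The \textit{quadratic module} $Q_S$ consists of the polynomials $\sigma_0+\sum_j\sigma_jg_j$ with all $\sigma_j$ s.o.s. The \textit{preordering} $T_S\supseteq Q_S$ is the quadratic module of the set of all products of distinct $g_j$. One says that the \textit{Moment Problem is solvable for $S$} if each linear form on $\R[X]$ that is nonnegative on $T_S$ is given by a measure on $K_S$.

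\section{Main results}

\subsection{Nonnegativity on the cube $[-1,1]^n$}\label{main1}

Fix integers $N,m\geq1$ and put
\[
s_i:=1+\frac{X_i^{2m}}{2m},\qquad i=1,\ldots,n.
\]
For a matrix of signs $y=(y_{ij})\in\{-1,1\}^{n\times N}$, let $\bar y\in[-1,1]^n$ be the average of its columns, so that $\bar y_i=\frac1N\sum_{j}y_{ij}$. To $f\in\R[X]$ we associate the polynomial
\begin{equation}\label{q}
q:=\sum_{y\in\{-1,1\}^{n\times N}}f(\bar y)\,\prod_{i=1}^n\prod_{j=1}^N\frac{s_i+y_{ij}X_i}{2}\quad\in\A_{2mnN}.
\end{equation}
With $1$ in place of each $s_i$, this would be the $N$-th Bernstein polynomial of $f$.

\begin{theorem}\label{th1}
Let $f\in\A_d$ and let $q$ be as in \eqref{q}.
\begin{itemize}
\item[(i)] If $f$ is nonnegative on $[-1,1]^n$, then $q$ is s.o.s.
\item[(ii)] $\displaystyle\nm{q-f}\leq\Bigl(\frac{d^2}{N}+e^{nN/(2m)}-1\Bigr)\nm f$.
\end{itemize}
\end{theorem}

\begin{proof}
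(i) Lemma \ref{lem1} with $(u,v,a,b)=(X_i,1,1,m-1)$ gives $X_i^2\preceq1+X_i^{2m}/m$. By \eqref{cs}, $\pm X_i\preceq\frac12(1+X_i^2)\preceq s_i$. So all factors $s_i+y_{ij}X_i$ in \eqref{q} are s.o.s., and the weights $f(\bar y)$ are nonnegative.

(ii) Since $q$ is linear in $f$, we may assume that $f=X_{i_1}\cdots X_{i_k}$ is a monomial, with $0\leq k\leq d$ and repeated indices allowed. Then $f(\bar y)$ is the average of $y_{i_1j_1}\cdots y_{i_kj_k}$ over all $J=(j_1,\ldots,j_k)\in\{1,\ldots,N\}^k$. Hence $q$ is the average of the polynomials
\[
q_J:=\sum_y y_{i_1j_1}\cdots y_{i_kj_k}\prod_{i,j}\frac{s_i+y_{ij}X_i}{2}.
\]
This sum is a product of $nN$ sums, one for each entry of $y$. If $y_{ij}$ occurs $\nu$ times in $y_{i_1j_1}\cdots y_{i_kj_k}$, the corresponding factor is
\[
\sum_{t=\pm1}t^\nu\,\frac{s_i+tX_i}{2}=
\begin{cases}X_i&\text{if $\nu$ is odd,}\\ s_i&\text{if $\nu$ is even.}\end{cases}
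\]
Thus $q_J=w_JP_J$, where $w_J$ is a monomial and $P_J$ is a product of at most $nN$ factors $s_i$. From $q_J-f=w_J(P_J-1)+(w_J-f)$ we get
\[
\nm{q_J-f}\leq\nm{P_J-1}+\nm{w_J-f}.
\]
As $P_J$ has nonnegative coefficients and constant term $1$, the first term equals
\[
P_J(1,\ldots,1)-1\leq\Bigl(1+\frac1{2m}\Bigr)^{nN}-1\leq e^{nN/(2m)}-1.
\]
The second term is at most $2$. It vanishes if $j_1,\ldots,j_k$ are distinct, for then $w_J=f$. The proportion of tuples $J$ with two equal entries is at most $\binom k2/N\leq d^2/(2N)$. Averaging over $J$ proves (ii).
\end{proof}

The theorem of Lasserre and Netzer follows, with a value for the threshold.

\begin{corollary}\label{app}
Let $d\geq1$, let $f\in\A_d$ be nonnegative on $[-1,1]^n$, and let $\ep>0$. Let $\kappa$ be a positive integer with $\kappa\geq\nm f/\ep$. Then $f+\ep\Th_r$ is s.o.s.\ for every $r\geq8n^2d^4\kappa^3$.
\end{corollary}

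\begin{proof}
Take $N=2d^2\kappa$ and $m=2nN\kappa$ in Theorem \ref{th1}. Then $q$ is s.o.s. Since $e^t-1\leq2t$ for $0\leq t\leq1$,
\[
\nm{f-q}\leq\Bigl(\frac1{2\kappa}+e^{1/(4\kappa)}-1\Bigr)\nm f\leq\frac{\nm f}{\kappa}\leq\ep.
\]
Moreover $d\leq mnN=8n^2d^4\kappa^3\leq r$, so $f-q\in\A_{2r}$. By Lemma \ref{lem2}, $f-q+\ep\Th_r$ is s.o.s., and \eqref{split} finishes the proof.
\end{proof}

\begin{example}\label{ex1}
Let $n=1$, $N\geq2$ and $s=1+X^{2m}/(2m)$. By the computation above, \eqref{q} sends $1$ to $s^N$, and $X^2$ to $\frac1Ns^N+(1-\frac1N)X^2s^{N-2}$. For $f=1-X^2$ we get
\[
q=\Bigl(1-\frac1N\Bigr)s^{N-2}(s-X)(s+X).
\]
This is a product of s.o.s.\ polynomials, and it is close to $f$ when $N$ and $m/N$ are large.
\end{example}

\subsection{Nonnegativity on semi-algebraic sets}\label{main2}

The next two statements contain Corollaries 3.6 and 3.7 of \cite{ln}. We claim no novelty for their weaker hypotheses; see \cite{kmom} for general results of this kind, proved by moment methods.

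The first reduces to the cube by a device of Schweighofer \cite{schw}, which was combined with the Lasserre--Netzer theorem in \cite{mwt}.

\begin{corollary}\label{app2}
Let $S=\{g_1,\ldots,g_p\}\subset\R[X]$, let $f\in\R[X]$ be nonnegative on $K_S\cap[-1,1]^n$, and let $\ep>0$. Then $f+\ep\Th_r\in Q_S\subseteq T_S$ for all sufficiently large $r$.
\end{corollary}

\begin{proof}
After multiplying the $g_j$ by positive constants, we may assume $|g_j|\leq1$ on the cube. Put
\[
h_k:=f+\frac\ep2-\sum_{j=1}^p g_j(1-g_j)^{2k}.
\]
We have $t(1-t)^{2k}\leq1/(2k+1)$ for $|t|\leq1$. This is clear for $t<0$, and for $t\geq0$ it follows by expanding $(t+(1-t))^{2k+1}$.

The compact set $Z:=\{x\in[-1,1]^n\mid f(x)\leq-\ep/4\}$ does not meet $K_S$. So there is $\delta>0$ such that at each point of $Z$ some $g_j$ is at most $-\delta$. Therefore
\begin{align*}
h_k&\geq\delta(1+\delta)^{2k}-\nm f-\frac p{2k+1}&&\text{on }Z,\\
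h_k&\geq\frac\ep4-\frac p{2k+1}&&\text{on }[-1,1]^n\setminus Z.
\end{align*}
Fix $k$ so large that both bounds are nonnegative. By Corollary \ref{app}, $h_k+\frac\ep2\Th_r$ is s.o.s.\ for all large $r$, and then
\[
f+\ep\Th_r=\Bigl(h_k+\frac\ep2\Th_r\Bigr)+\frac\ep2(\Th_r-1)+\sum_{j=1}^p(1-g_j)^{2k}g_j\in Q_S.\qedhere
\]
\end{proof}

The second statement concerns the perturbation
\[
\theta_r:=\sum_{i=1}^n\sum_{k=0}^r\frac{X_i^{2k}}{k!}.
\]
Its hypothesis is about linear forms, so here we do use a separation argument. It is of the same kind as the one in \cite[\S3]{kms}.

\begin{corollary}\label{app3}
Let $S\subset\R[X]$ be a finite set for which the Moment Problem is solvable. Let $f\in\R[X]$ be nonnegative on $K_S$, and let $\ep>0$. Then $f+\ep\theta_r\in T_S$ for all sufficiently large $r$.
\end{corollary}

\begin{proof}
Let $C$ be the set of all $g\in\R[X]$ such that $g+\ep\theta_r\in T_S$ for all large $r$. It is convex and contains $T_S$. For $1\leq k\leq r$ we have $\Th_k\preceq k!\,\theta_r$. So by Lemma \ref{lem2}, $C$ contains every $g\in\A_{2k}$ with $\nm g\leq\ep/k!$. Hence $\rho(g):=\inf\{\lambda>0\mid g\in\lambda C\}$ is a finite sublinear function on $\R[X]$, and it vanishes on the cone $T_S$.

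Suppose $f\notin C$. Then $\rho(f)\geq1$, and the Hahn--Banach theorem gives a linear form $L\leq\rho$ with $L(f)\geq1$. The form $-L$ is nonnegative on $T_S$, so it is given by a measure on $K_S$. This forces $L(f)\leq0$, a contradiction.
\end{proof}

\subsection{Bounds on the degree of the perturbation}\label{main3}

Part (i) of the next theorem is an explicit form of \cite[Theorem 3.9]{ln}.

\begin{theorem}\label{bound}
Let $d\geq1$ and let $f\in\A_d\setminus\{0\}$ be nonnegative on $[-1,1]^n$.
\begin{itemize}
\item[(i)] If the coefficients of $f$ have absolute value at most $B$, and $\ep>0$, then $f+\ep\Th_r$ is s.o.s.\ for every
\[
r\geq8n^2d^4\left\lceil\binom{n+d}{d}\frac B\ep\right\rceil^3.
\]
\item[(ii)] Let $r\geq8n^2d^4$ and $\ep_r:=4(n^2d^4/r)^{1/3}\nm f$. Then $f+\ep_r\Th_r$ is s.o.s., and $\nm{f-q}\leq\ep_r$ for some s.o.s.\ polynomial $q\in\A_{2r}$.
\end{itemize}
\end{theorem}

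\begin{proof}
For (i), use $\nm f\leq\binom{n+d}dB$ in Corollary \ref{app}. For (ii), let $\kappa$ be the integer part of $\frac12(r/(n^2d^4))^{1/3}\geq1$. Then $8n^2d^4\kappa^3\leq r$ and $\kappa\geq\frac14(r/(n^2d^4))^{1/3}=\nm f/\ep_r$. Apply Corollary \ref{app}, and take $q$ from its proof.
\end{proof}

By (ii), $L(f)\geq-\ep_r$ for every linear form $L$ on $\A_{2r}$ that is nonnegative on squares and has $L(\Th_r)\leq1$. So the optimal values of the semidefinite programs in \cite[Theorem 3.2]{ln} lie in $[-\ep_r,0]$, and their convergence to $0$ follows as well.

We do not claim that the order $\ep^{-3}$ for $r$ is optimal, but it cannot be improved beyond $\ep^{-1}$. As in Reznick's example, take $f=1-X_1^2$ and suppose $f+\ep\Th_r$ is s.o.s. Evaluating at $(\sqrt{1+1/r},0,\ldots,0)$ gives $1/r\leq(1+e)\ep$.

Finally, the identities used for Corollary \ref{app}, and the polynomials $q_J$, have rational coefficients. The proof therefore works unchanged over any ordered field whose nonnegative elements are sums of squares, provided $\nm f/\ep$ is bounded by an integer $\kappa$. For real closed extensions of $\R$ this is \cite[Theorem 3.8]{ln}. For rational $f$ and $\ep$ it gives a sum of squares in $\Q[X]$.

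\section{Appendix}\label{appendix}

We prove the two consequences of Hurwitz's inequality \cite{hur} that were used above.

\begin{lemma}\label{lem1}
Let $u,v\in\R[X]$, and let $a,b\geq0$ be integers with $c:=a+b\geq1$. Then
\[
u^{2a}v^{2b}\preceq\frac ac\,u^{2c}+\frac bc\,v^{2c}.
\]
\end{lemma}

\begin{proof}
Put $t_k:=u^{2k}v^{2(c-k)}$ for $0\leq k\leq c$, and $D_k:=t_k-t_{k-1}$ for $1\leq k\leq c$. Then $D_1\preceq\cdots\preceq D_c$, because $D_{k+1}-D_k=\bigl(u^{k-1}v^{c-k-1}(u^2-v^2)\bigr)^2$. Hence
\[
0\preceq\sum_{k=1}^a\sum_{l=a+1}^c(D_l-D_k)=a(t_c-t_a)-b(t_a-t_0)=at_c+bt_0-ct_a.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
Let $r\geq1$, and let $g\in\A_{2r}$ satisfy $\nm g\leq\ep$. Then $g+\ep\Th_r$ is s.o.s.
\end{lemma}

\begin{proof}
Put $X_0:=1$, so that $\Th_r=\sum_{i=0}^nX_i^{2r}$. Every monomial in $\A_r$ can be written as $w=X_0^{\beta_0}\cdots X_n^{\beta_n}$ with $\beta_0+\cdots+\beta_n=r$. We show $w^2\preceq\Th_r$ by induction on the number of nonzero $\beta_i$. If there is only one, $w^2$ is a term of $\Th_r$. Otherwise pick $i\neq j$ with $\beta_i,\beta_j>0$, apply Lemma \ref{lem1} to $X_i^{2\beta_i}X_j^{2\beta_j}$, and multiply by the other factors of $w^2$. This bounds $w^2$ by a convex combination of two squares of the same form with fewer nonzero exponents, which completes the induction.

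Every monomial $X^\alpha\in\A_{2r}$ is a product of two monomials in $\A_r$, so \eqref{cs} gives $\pm X^\alpha\preceq\Th_r$. Thus $-g_\alpha X^\alpha\preceq|g_\alpha|\Th_r$, and summing over $\alpha$ yields $-g\preceq\nm g\Th_r\preceq\ep\Th_r$.
\end{proof}

\end{document}
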